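\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\integers}{\mathbb Z}
\newcommand{\rationals}{\mathbb Q}
\newcommand{\reals}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Z}{\mathbf Z}
\newcommand{\M}{\mathbf M}
\renewcommand{\S}{\mathbf S}
\renewcommand{\a}{\mathbf a}
\renewcommand{\b}{\mathbf b}
\renewcommand{\k}{\mathbf k}
\renewcommand{\v}{\mathbf v}

\title{Universal geometric coefficients for all marked surfaces and orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60, 57K20}

\begin{document}

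\begin{abstract}
We determine universal geometric coefficients for the cluster algebras of all marked surfaces and orbifolds.
Over $\integers$ and $\rationals$, they are the shear coordinates of allowable curves.
Over $\reals$, one adds the shear coordinates of ergodic measured laminations.
The main step is a proof of the Null Tangle Property for every marked surface whose exchange matrix is nonzero.
We also show that the mutation fan is simplicial and describe all of its cones.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}
Among the cluster algebras of geometric type with exchange matrix $B$, one can look for a universal one, from which each of the others arises by a unique specialization of coefficients.
Fomin and Zelevinsky found it in finite type \cite{ca4}.
Reading \cite{universal} posed the problem for arbitrary $B$ and showed that the coefficient rows of a universal algebra, called universal geometric coefficients, are the same thing as a basis in a ``mutation-linear'' sense.
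Over a field a basis exists by Zorn's Lemma, but over $\integers$ even existence is open in general.
When $B$ comes from a marked surface, Reading proved that the shear coordinates of allowable curves form a basis over $\integers$ and $\rationals$ exactly when the surface has the Null Tangle Property, and he asked which surfaces have it \cite{unisurface}.

The property fails for the unpunctured quadrilateral, the once-punctured monogon and the once-punctured digon, the \newword{null surfaces}, where $B=0$ (see \cite{Copher,dominance}).
It is known for the other disks with at most two punctures, annuli with at most one puncture and unpunctured pairs of pants \cite{unisurface}, for the once-punctured torus \cite{unitorus}, and for the four-punctured sphere \cite{unisphere}.
Most recently, Copher proved it for the torus with one boundary component and one marked point \cite{Copher}.
Viel treated certain orbifolds \cite{Viel}.
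For the once-punctured torus, \cite{unitorus} also gives coefficients over $\reals$ and the whole mutation fan, and raises the problem of higher genus.

In this paper, we settle all of these questions for all surfaces and orbifolds.

\begin{theorem}\label{ntp}
Every marked surface other than the three null surfaces has the Null Tangle Property.
\end{theorem}

The coefficients themselves are given by our main theorem, whose terms are defined in Section~\ref{surf sec}.

\begin{theorem}\label{main}
Let $T$ be a tagged triangulation of a marked surface or marked orbifold, with $B=B(T)$ nonzero.
\begin{enumerate}
\item The shear coordinates of the allowable curves form a positive basis for $B$ over $\integers$ and over $\rationals$.
\item These vectors, together with the shear coordinates of the ergodic irrational laminations (taken up to scaling), form a positive basis for $B$ over $\reals$.
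\end{enumerate}
In each case, the vectors listed are universal geometric coefficients for $B$.
\end{theorem}

In the once-punctured torus there is one ergodic irrational lamination for each irrational slope, and Theorem~\ref{main} becomes the main theorem of \cite{unitorus}.
Theorem~\ref{fan thm} describes the mutation fan.
Section~\ref{ext sec} deduces that positive bases exist in finite mutation type and rank at least $3$, apart from nine exceptional classes that we do not treat.

The proof needs no classification of curves.
We remove the terms of a null tangle in three stages.
Non-closed curves are isolated by the sign of a single shear coordinate, an idea from \cite{unisurface,unitorus}; Dehn twists take the place of the Farey neighbors used there.
Irrational laminations are removed by closing up their leaves along a transversal, a classical device (compare \cite{Katok}).
Closed curves are removed by cutting the surface and applying the first stage again.
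We read shear coordinates as measures of boxes of geodesics, as in Bonahon's theory of currents \cite{Bonahon}.
Otal's theorem that a current is determined by its intersection numbers \cite{Otal} is similar in spirit, but it uses non-simple curves, which mutation does not provide.

\section{Universal geometric coefficients}\label{univ sec}
This section recalls what we need from \cite{universal}.
Let $B=[b_{ij}]$ be an $n\times n$ skew-symmetrizable integer matrix and let $R$ be $\integers$, $\rationals$ or $\reals$.
The \newword{mutation map} $\eta_k^B$ sends $\a\in\reals^n$ to the vector with entries
\begin{equation}\label{eta}
a'_k=-a_k,\qquad a'_j=a_j+\sgn(a_k)\,[a_kb_{kj}]_+\quad(j\ne k),
\end{equation}
where $[t]_+=\max(t,0)$.
Composing such maps while mutating $B$ gives a map $\eta^B_\k$ for each finite sequence $\k$ of indices.
A finite formal sum $\sum c_i\v_i$ is a \newword{$B$-coherent linear relation} if, for all $\k$,
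\begin{equation}\label{coherent}
\sum c_i\,\eta^B_\k(\v_i)=\mathbf 0\qquad\text{and}\qquad\sum c_i\min(\eta^B_\k(\v_i),\mathbf 0)=\mathbf 0,
\end{equation}
the minimum being taken in each coordinate.
A family $(\b_i)$ in $R^n$ is an \newword{$R$-basis} for $B$ if it satisfies no nontrivial $B$-coherent relation over $R$ and each $\a\in R^n$ has a $B$-coherent relation $\a-\sum c_i\b_i$ with $c_i\in R$.
The basis is \newword{positive} if the $c_i$ are always nonnegative.

Call two vectors equivalent if their images under every $\eta^B_\k$ have the same signs in each coordinate.
The closures of the equivalence classes are the \newword{$B$-cones}.
The $B$-cones and their faces make up the \newword{mutation fan} $\F_B$.
The following statements are Theorem~4.4, Proposition~4.11, Theorem~5.13 and Propositions~5.3 and~5.30 of \cite{universal}.

\begin{proposition}\label{background}
\leavevmode
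\begin{enumerate}
\item\label{bg univ} A family of vectors is a family of universal geometric coefficients for $B$ over $R$ if and only if it is an $R$-basis for $B$.
\item\label{bg row} If $B$ has no zero row and the first equation in \eqref{coherent} holds for all $\k$, then so does the second.
\item\label{bg fan} $\F_B$ is a complete fan of convex cones, and every $\eta^B_\k$ is linear on each $B$-cone.
\item\label{bg sign} A set lies in a $B$-cone if and only if its image under every $\eta^B_\k$ is sign-coherent, meaning that no two of its vectors have strictly opposite signs in any coordinate.
\end{enumerate}
\end{proposition}

\section{Surfaces, orbifolds and laminations}\label{surf sec}
For marked surfaces $(\S,\M)$, arcs, ideal and tagged triangulations, signed adjacency matrices and shear coordinates, we follow \cite{cats1,cats2,unisurface}.
Surfaces are connected and oriented.
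As usual, we exclude spheres with fewer than four punctures and unpunctured disks with fewer than four marked points.
From now on we also exclude the null surfaces.
(When $B=0$, the standard basis vectors and their negatives are a positive basis.)
For all remaining surfaces, the signed adjacency matrices have no zero row.

A \newword{marked orbifold} $\Orb=(\S,\M,\Z)$ is a marked surface $\widehat\Orb=(\S,\M\cup\Z)$ in which some of the interior marked points are set aside as \newword{orbifold points}, forming a set $\Z=\Z_1\sqcup\Z_2$, and the set $\M$ of remaining marked points is nonempty.
The word \newword{puncture} will refer only to interior points of $\M$.
A marked surface is the case $\Z=\emptyset$.

An \newword{ideal triangulation} of $\Orb$ is a maximal set of compatible arcs of $\widehat\Orb$ with endpoints in $\M$.
Each orbifold point then lies in a monogon, which we make into a self-folded triangle by drawing its radius.
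A \newword{tagged triangulation} $T$ of $\Orb$ is a tagged triangulation of $\widehat\Orb$ in which each $z\in\Z$ is an endpoint of two arcs that differ only in their tags at $z$.
This pair counts as one \newword{pending arc}, and it is flipped by flipping both of its members.
Ideal triangulations are regarded as tagged ones in the usual way, so that the loop around $z$ stands for the pending arc.

Set $(d_\gamma,e_\gamma)=(2,1)$ if $\gamma$ is pending at a point of $\Z_1$, set $(d_\gamma,e_\gamma)=(1,2)$ if $\gamma$ is pending at a point of $\Z_2$, and set $(d_\gamma,e_\gamma)=(1,1)$ otherwise.
Writing hats for quantities computed in $\widehat\Orb$, define the matrix $B(T)$ and the shear coordinate vector $\b(T,\lambda)$ by
\[
b_{\beta\gamma}=d_\beta\,\hat b_{\beta\gamma}\,e_\gamma,\qquad b_\gamma(T,\lambda)=e_\gamma\,\hat b_\gamma(T,\lambda).
\]
Here $\lambda$ does not spiral into $\Z$, so both members of a pending arc give the same values.
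The matrices $B(T)$ are those of Felikson, Shapiro and Tumarkin \cite{orbifolds}, with $\Z_1$ and $\Z_2$ recording the two possible weights of an orbifold point.
They have no zero row.

All ideal triangulations of $\Orb$ are connected by flips \cite[Theorem~4.2]{orbifolds}.
Let $\T$ be the set of tagged triangulations that can be reached from them.
If $z$ is a puncture and $|\M|\ge2$, then changing all tags at $z$ preserves $\T$, because it fixes a triangulation in which $z$ is inside a self-folded triangle.
Thus $\T$ contains all tagged triangulations unless $\S$ is closed and $|\M|=1$.
In that case the missing triangulations differ from those in $\T$ by changing tags at the puncture, which only reverses spirals.
So we work with $\T$.

Consider curves without self-intersections in $\S\setminus(\M\cup\Z)$, up to isotopy, that are closed or have each end at an unmarked boundary point or spiraling into a puncture.
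Such a curve is \newword{trivial} if it is contractible, or contractible to a point of $\M\cup\Z$ in the interior, or contractible to a piece of boundary containing at most one marked point.
It is \newword{exceptional} if its two ends are on one boundary segment, or spiral into one puncture, and it cuts out a disk containing one puncture and no other point of $\M\cup\Z$.
All other such curves are \newword{allowable}.
Two allowable curves are \newword{compatible} if they can be made disjoint, or if they differ only in the direction of the spiral at exactly one end.

We use two facts about surfaces from \cite[Section~4]{unisurface}, which builds on \cite[Theorem~13.5]{cats2}.
\begin{itemize}
\item[(Q1)] An exceptional curve has the same shear coordinates as the sum of the two allowable curves that run inside it and spiral, in opposite directions, into the enclosed puncture.
These two are compatible with each other and with every allowable curve disjoint from the exceptional curve.
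\item[(Q2)] For a positive rational combination of pairwise compatible allowable curves, a flip changes the shear coordinates by the corresponding mutation map.
\end{itemize}

An allowable curve is \newword{doubled} if it is the frontier of a thin neighborhood of a simple path that starts in $\Z_2$ and either ends at another point of $\Z_2$, ends on a boundary segment, or spirals into a puncture.
By convention, a doubled curve has mass $\frac12$ and every other allowable curve has mass $1$.
Shear coordinates are multiplied by this mass.
On a surface there are no doubled curves.

Give $X=\S\setminus(\M\cup\Z)$ a complete hyperbolic metric of finite area with geodesic boundary.
We use standard facts about measured geodesic laminations with compact support in the interior of $X$; see \cite{CEG,FLP,PH}.
An \newword{ergodic irrational lamination} is an ergodic transverse measure on a minimal geodesic lamination that is not a closed geodesic.
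We fix one such measure in each class under scaling.
These measures have no atoms, and those with a given support are finite in number and linearly independent.
Every compactly supported measured lamination is a finite positive combination of closed geodesics and ergodic irrational laminations.
Its shear coordinates are defined by the usual rule, with measuring in place of counting.

An \newword{elementary lamination} is an allowable curve or an ergodic irrational lamination.
An ergodic irrational lamination is \newword{compatible} with another elementary lamination if their leaves do not cross.
A \newword{real tangle} is a finite formal sum $\Xi=\sum w_\mu\mu$ of distinct elementary laminations with real weights, and $\b(T,\Xi)=\sum w_\mu\b(T,\mu)$.
It is a \newword{real quasi-lamination} if its terms are pairwise compatible and have positive weights.
It is \newword{null} if $\b(T,\Xi)=\mathbf 0$ for all $T\in\T$.
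We prove the following theorem in Section~\ref{null sec}.

\begin{theorem}\label{real ntp}
In any marked orbifold, all weights of a null real tangle are zero.
\end{theorem}

The Null Tangle Property is this statement for integer combinations of allowable curves in a surface.
Thus Theorem~\ref{real ntp} contains Theorem~\ref{ntp}.

\section{Shear coordinates}\label{shear sec}
We first describe shear coordinates in the universal cover of $X$.
Lifts of points of $\M\cup\Z$ lie on the circle at infinity, and we call them \newword{vertices}.
Orient the circle and modify it as follows.
If $x$ lifts a marked point on the boundary, collapse the open interval cut off by the boundary segment following $x$ to a point $x^+$.
If $x$ lifts a puncture, insert two points $x^-<x<x^+$ adjacent to $x$, one for each direction of spiral.
Each lifted leaf of an elementary lamination has two ends in this cyclically ordered set, and a lifted non-closed curve is determined by its ends.
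Two lifted leaves whose ends alternate must cross, so they cannot belong to the same elementary lamination.
For disjoint intervals $U$ and $V$, let $\mu(U\times V)$ be the mass of the lifted leaves of $\mu$ with one end in each.

Let $\alpha$ be an arc of an ideal triangulation $T$, not the inner edge of a self-folded triangle.
A lift $xy$ of $\alpha$ is the diagonal of a quadrilateral with vertices $x<r<y<r'$.
With a sign that depends only on orientation conventions,
\begin{equation}\label{box}
b_\alpha(T,\mu)=\pm e_\alpha\Bigl(\mu\bigl((x,r)\times(y,r')\bigr)-\mu\bigl((r,y)\times(r',x)\bigr)\Bigr).
\end{equation}
For elementary $\mu$, at most one of the two terms is nonzero.
If $\mu$ has compact support, then in terms of intersection numbers with the four sides,
\begin{equation}\label{int}
b_\alpha(T,\mu)=\pm\tfrac12e_\alpha\bigl(i(\mu,xr)-i(\mu,ry)+i(\mu,yr')-i(\mu,r'x)\bigr).
\end{equation}
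In this case tags play no role, and an inner edge has the same coordinate $\hat b$ as the loop around it.
So all shear coordinates of compactly supported laminations are linear combinations of intersection numbers, and are continuous in $\mu$.

\begin{lemma}\label{flip}
Let $T'$ be obtained from $T$ by flipping the arc $k$.
Then $B(T')$ is the mutation of $B(T)$ at $k$, and $\b(T',L)=\eta_k^{B(T)}(\b(T,L))$ for every real quasi-lamination $L$.
\end{lemma}
\begin{proof}
First let $L$ consist of curves with rational weights.
Some of them may be exceptional in $\widehat\Orb$, and we replace those using (Q1).
Then (Q2) applies in $\widehat\Orb$.
The arc $k$ consists of $d_ke_k$ arcs of $\widehat\Orb$, which have equal rows, equal columns and equal shear coordinates.
Flipping them negates the coordinate $\hat a_k$ and adds $d_ke_k\sgn(\hat a_k)[\hat a_k\hat b_{kj}]_+$ to each other coordinate $\hat a_j$.
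Multiplying by $e_j$ gives \eqref{eta}.
The same calculation applies to the rows of the matrix.

In general, the compactly supported part of $L$ is a limit of rationally weighted multicurves in a small neighborhood of its support.
These multicurves miss the non-closed curves of $L$, so the lemma follows by continuity.
\end{proof}

By Lemma~\ref{flip} and Proposition~\ref{background}\eqref{bg row}, a real tangle is null if and only if $\sum w_\mu\b(T,\mu)$ is a $B(T)$-coherent relation.
Both equations in \eqref{coherent} are therefore available, and \eqref{box} gives the following.

\begin{lemma}\label{box lemma}
If $\sum w_\mu\mu$ is null, then for every quadrilateral as in \eqref{box},
\[\sum w_\mu\,\mu\bigl((x,r)\times(y,r')\bigr)=0=\sum w_\mu\,\mu\bigl((r,y)\times(r',x)\bigr).\]
\end{lemma}

Next we realize all vectors.
The gluing construction in the proof goes back to W.~Thurston (see \cite{FG,cats2}); we include it to cover real vectors and orbifold points.

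\begin{proposition}\label{span}
Let $T\in\T$.
Allowable curves have integer shear coordinates.
Every $\a\in\reals^n$ equals $\b(T,L)$ for some real quasi-lamination $L$.
If $\a\in R^n$ for $R=\integers$ or $\rationals$, then $L$ can be taken to consist of allowable curves with weights in $R$.
\end{proposition}
\begin{proof}
Mutation maps are bijections of $\integers^n$, $\rationals^n$ and $\reals^n$, so by Lemma~\ref{flip} we may choose $T$.
Take an ideal triangulation with no puncture inside a self-folded triangle.
(Flipping the loop around such a puncture removes that self-folded triangle and creates no other.)
A doubled curve crosses the arcs of $T$ in parallel pairs.
The two crossings in a pair contribute equally, except possibly at the loops around the ends of the defining path, where $e_\gamma=2$.
This proves the first assertion.

Put $t_\gamma=a_\gamma/e_\gamma$ for $\gamma\in T$, and put $t_\gamma=0$ on the radii.
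At each corner of each triangle, draw a family of arcs cutting off the corner, parametrized by $(0,\infty)$ and approaching the corner as the parameter grows.
This identifies each side of the triangle with $\reals$, with an origin between the two families that meet it.
Glue the triangles along each $\gamma$ by the isometry that separates the two origins by $|t_\gamma|$, in the direction for which a path crossing between the origins contributes $\sgn(t_\gamma)$ to the shear coordinate.
The corner arcs join into disjoint leaves carrying a transverse measure.
Call a crossing between two origins a \emph{zigzag}.
These are exactly the places where a leaf switches between turning left and turning right, and their total measure $\sum|t_\gamma|$ is finite.

Discard the countably many leaves that meet an origin, and the leaves with no zigzag.
By Poincar\'e recurrence, almost every remaining leaf has either finitely many zigzags or infinitely many in both directions.

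A leaf of the first kind has each end on the boundary or spiraling into a puncture.
It cannot spiral into $\Z$, because $t_\gamma=0$ on radii.
These leaves are disjoint and nontrivial, so they form finitely many isotopy classes, each of finite measure and each allowable or exceptional.
The leaves of the second kind straighten to simple geodesics that do not cross each other or the leaves of the first kind.
They do not run to a vertex or to the boundary, so, being simple, they stay in a compact part of the interior of $X$.
In particular their zigzags are a bounded number of crossings apart, so the measure on them is locally finite.
Thus they define a compactly supported measured lamination.
Decompose it into elementary laminations, and replace exceptional curves using (Q1).
The result is a real quasi-lamination $L$ with $\b(T,L)=\a$.

Now let $\a$ be integral.
In each triangle that is not self-folded, cut the sides into unit intervals at the integer points.
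The corner arcs, and the gluings between these triangles, match unit intervals with unit intervals.
Leaves that cross a loop $\gamma$ into the monogon of an orbifold point $z$ come back to the same side, reflected by $s\mapsto\pm2t_\gamma-s$.
Since $2t_\gamma\in\integers$, this reflection permutes the unit intervals.
It maps one of them to itself only if $t_\gamma\notin\integers$, and then $z\in\Z_2$.
So the leaves run in finitely many bands of width $1$, each of which is periodic or has finitely many zigzags.
A band containing no self-reflected interval consists of parallel copies of one curve, with total mass $1$.
Any other band folds back on itself and consists of copies of a doubled curve, with total mass $\frac12$.
Hence $L$ is an integer combination of allowable curves.
The rational case follows by scaling.
\end{proof}

\section{The Null Tangle Property}\label{null sec}
In this section, we prove Theorem~\ref{real ntp}, beginning with non-closed curves.

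\begin{proposition}\label{arcs}
In a null real tangle, every non-closed allowable curve has weight zero.
\end{proposition}
\begin{proof}
Let $\lambda$ be a non-closed allowable curve.
We will find a box $U\times V$ that is a limit of the boxes in Lemma~\ref{box lemma} and contains a lift of $\lambda$ but no other leaf of any elementary lamination.
Lemma~\ref{box lemma} is unchanged if the circle is reversed, so we may orient the circle as we like.
There are three types of curve.
\begin{itemize}
\item[(A)] The ends of $\lambda$ are on different boundary segments.
\item[(B)] The ends of $\lambda$ are on the same boundary segment or spiral into the same puncture.
\item[(C)] Exactly one end of $\lambda$ spirals into some puncture $z$.
\end{itemize}
In types (A) and (B), we may assume that a lift $\tilde\lambda$ has ends $x^+$ and $y^+$.
(Two spirals of a simple curve into the same puncture have the same direction.)
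Let $\alpha$ be the arc that lifts to $xy$.

In type (C), we may assume that $\tilde\lambda$ has ends $y^+$ and $\xi^\pm$, where $\xi$ lifts $z$ and $y$ lifts a marked point $p\neq z$.
Changing the tags at $z$ preserves $\T$, so reversing all spirals at $z$ takes null tangles to null tangles.
We may therefore assume that the second end is $\xi^-$.
The geodesic $y\xi$ projects to an arc from $p$ to $z$.
Let $\alpha$ be the loop at $p$ that encloses this arc, and lift the resulting self-folded triangle to a triangle with vertices $x<\xi<y$.

In every type, $\alpha$ is a loop or has both ends on the boundary, so it is never the inner edge of a self-folded triangle.

\smallskip\noindent\emph{The box.}
Rotate $xy$ about $x$, moving its other end backward toward $x^+$, until it first reaches a lifted boundary segment or another lift of $\alpha$.
In the first case, call $x$ \emph{free} and put $U=\{x^+\}$.
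In the second case, call $x$ \emph{blocked}.
Then $\alpha$ is a loop, and the lift reached is $g(xy)$ for a deck transformation $g$ with $gy=x$.
The vertices $y,x,gx,g^2x,\ldots$ increase to a fixed point $\xi$ of $g$, and we put $U=(x,\xi)$.
The element $g$ is parabolic exactly when this side of $\alpha$ is a monogon containing a single point of $\M\cup\Z$, and then $\xi$ is a lift of that point.
Otherwise $g$ is hyperbolic.
Define $V$ at $y$ in the same way: $V=\{y^+\}$ if $y$ is free, and $V=(y,\zeta)$ if $y$ is blocked, where $hx=y$ and $\zeta=\lim h^ky$.

In type (A), both ends are free.
A loop has at least one blocked end, so in type (B) we may assume that $x$ is blocked.
In type (C), $x$ is blocked and the two meanings of $\xi$ agree.
Since $\lambda$ is not exceptional and $\widehat\Orb$ is not a thrice-punctured sphere, $\zeta$ never lifts a puncture, and $\xi$ lifts a puncture only in type~(C).

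\smallskip\noindent\emph{The box is a limit.}
Choose an ideal triangulation $T$ containing $\alpha$ as follows.
At a free end, use the triangle spanned by $\alpha$ and the boundary segment found there.
At a blocked end with a parabolic element, use the self-folded triangle.
The prescribed triangles have disjoint interiors, since they cut different corners or monogons off the surface obtained by cutting along $\alpha$.
If $x$ is an end of one of these two kinds, then the quadrilateral of $xy$ has $(x,r)=U$, and likewise for $y$.

Suppose $x$ is blocked and $g$ is hyperbolic.
The axis of $g$ projects to a simple closed geodesic running parallel to this side of $\alpha$.
The apex $r$ is not of the form $g^kx$, since one side of its triangle would then cross its own translate by $g$.
So $r$ lies beyond the axis.
The same holds at $y$.

Let $\varphi$ be the product of Dehn twists, of the same handedness, about the distinct closed geodesics that arise in this way.
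There are at most two, and they are disjoint from each other, from $\alpha$ and from the prescribed triangles.
For the appropriate handedness, the lift of $\varphi$ fixing $x$ and $y$ acts just beyond the axis of $g$ as $g$ does, and just beyond the axis of $h$ as $h$ does.
Thus in $\varphi^m(T)$ the apexes $r_m$ and $r'_m$ at hyperbolic ends converge to $\xi$ and $\zeta$ from beyond the axes.
A leaf of an elementary lamination that ends at a fixed point of a hyperbolic element is its axis, and the axes of $g$ and $h$ do not cross $xy$.
Dominated convergence now gives
\[\mu\bigl((x,r_m)\times(y,r'_m)\bigr)\longrightarrow\mu(U\times V)\]
for every elementary $\mu$.
By Lemma~\ref{box lemma}, a null tangle satisfies
\begin{equation}\label{limit box}
\sum w_\mu\,\mu(U\times V)=0.
\end{equation}

\smallskip\noindent\emph{The box contains only $\tilde\lambda$.}
Let $\ell$ be a lifted leaf of an elementary lamination, with ends $u\in U$ and $v\in V$.
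We claim that $\ell=\tilde\lambda$.
This is clear in type (A), so suppose $x$ is blocked.

If $u\ne\xi^-$, then $u<gu<\xi$, and hence $u\le gv$.
Indeed, otherwise $v<gv<u<gu$, and $\ell$ would cross $g\ell$.
In the same way, if $y$ is blocked then $v\le hu$, because $\zeta$ does not lift a puncture.
When $y$ is blocked, $gh$ is a parabolic element fixing $x$.
Since $ghy$ lies between $x$ and $y$, the element $gh$ moves every point other than $x$ and $x^\pm$ strictly backward, toward $x^+$.
Similarly $hg$ fixes $y$ and moves points toward $y^+$.

Suppose $u\ne\xi^-$.
If $y$ is free, then $v=y^+$ and $u\le gy^+=x^+$.
If $y$ is blocked, then $u\le gv\le ghu$, which forces $u=x^+$, and then $v\le hx^+=y^+$.
Either way, the ends of $\ell$ are $x^+$ and $y^+$.
In type (B), this says that $\ell=\tilde\lambda$.
In type (C), it says that $\ell$ lifts an exceptional curve enclosing $z$, which is impossible.

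Suppose $u=\xi^-$, so that $\lambda$ has type (C).
If $v=y^+$, then $\ell=\tilde\lambda$.
Otherwise $y$ is blocked, and $hgv<v\le hu=hgu<u$.
If $v<hu$, then $\ell$ crosses $hg\ell$.
So $v=hgu$, and $\ell$ lifts the curve that comes out of $z$, goes once around the puncture $p$ and returns to $z$.
That curve is exceptional, which is again impossible.

The claim is proved.
Since $\tilde\lambda$ does lie in $U\times V$, equation \eqref{limit box} gives $w_\lambda=0$.
\end{proof}

We may now assume that all terms of a null tangle have compact support.

\begin{lemma}\label{closed tests}
If $\sum w_\mu\mu$ is null, then $\sum w_\mu\,i(\mu,c)=0$ for every simple closed geodesic $c$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the Dehn twist about $c$.
The standard estimate for twists \cite{FLP} gives $i(\mu,\varphi^m\gamma)/m\to i(\mu,c)\,i(c,\gamma)$ for each arc $\gamma$.
By \eqref{int},
\[\tfrac1m\,\b(\varphi^mT,\mu)\longrightarrow i(\mu,c)\,\b(T,c),\]
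where $c$ is given mass $1$.
Shear coordinates are injective on integral laminations \cite[Theorem~13.6]{cats2}, so $\b(T,c)\neq\mathbf 0$.
Multiply by $w_\mu$ and sum.
\end{proof}

\begin{proposition}\label{irrational}
In a null real tangle, every ergodic irrational lamination has weight zero.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the support of an irrational term.
Write the tangle as $\nu+\rho$, where $\nu$ collects the terms supported on $\Lambda$, and regard $\nu$ and $\rho$ as signed transverse measures.
It suffices to show that the measure $\nu$ is zero, because the ergodic measures on $\Lambda$ are linearly independent.

Let $\Lambda'$ be the union of the supports of the terms of $\rho$.
Distinct minimal laminations share no leaf.
So $\Lambda'$ meets each leaf of $\Lambda$ in a nowhere dense set, and by compactness all crossing angles are at least some $\theta>0$.
Choose a short geodesic segment $I$ that crosses $\Lambda$, misses $\Lambda'$ and has its endpoints outside $\Lambda$.
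Fix an oriented leaf of $\Lambda$.
Suppose it crosses $I$ at $u$ and later crosses $I$ \emph{in the same direction} at $u'$.
Let $\sigma=\sigma(u,u')$ be the piece of leaf, and $J=J(u,u')$ the piece of $I$, between these points.
We claim that, if $I$ is short enough, then for all such $u$ and $u'$,
\begin{equation}\label{key}
\nu\bigl(J(u,u')\bigr)+\rho\bigl(\sigma(u,u')\bigr)=0.
\end{equation}

\smallskip\noindent\emph{A multicurve.}
List the points of $\sigma\cap J$ in their order along $J$ as $u=s_0,s_1,\ldots,s_q=u'$.
Picture $J$ as horizontal, with $\sigma$ leaving $u$ upward, and cut $\sigma$ at these points.
There is one loose end above each of $s_0,\ldots,s_{q-1}$ and one below each of $s_1,\ldots,s_q$.
For each $j$, join the end below $s_j$ to the end above $s_{j-1}$ by the \emph{jump} $[s_{j-1},s_j]\subset J$.
After rounding corners, we have a disjoint union $C$ of simple closed curves, which uses $\sigma$ once and $J$ once.
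All jumps go to the same side of a traveler on $C$, say the left, whether the traveler is moving up or down.

Lift a component of $C$ to the universal cover.
It is a staircase made of segments of leaves $\ell_j$ of $\Lambda$, $j\in\integers$, joined by jumps.
As $I$ shrinks, the segments become uniformly long, because $\Lambda$ has no closed leaf.
Also the jumps become short, and consecutive segments become nearly parallel, because they lie on disjoint geodesics.
By the standard estimate for paths that are nearly geodesic \cite[Section~I.4.2]{CEG}, the staircase then follows a geodesic $A$, and its segments are as close to $A$ as we wish in both position and direction.
The geodesic $A$ covers the closed geodesic homotopic to the component.

\smallskip\noindent\emph{Its intersection numbers.}
Orient each $\ell_j$ along the staircase.
Then $\ell_{j+1}$ is to the left of $\ell_j$, and $\ell_{j-1}$ is to the right, so the half-planes to the left of the $\ell_j$ are nested.
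Any other leaf of $\Lambda$ that meets the staircase therefore crosses it exactly once, in a jump.
Such a leaf crosses $A$, since no leaf of $\Lambda$ is asymptotic to a closed geodesic.
Conversely, a leaf that crosses $A$ meets the staircase.
The leaves $\ell_j$ have measure zero, so $i(\mu,C)=\mu(J)$ for each term $\mu$ of $\nu$.

A leaf of $\Lambda'$ misses the jumps and crosses segments at angles at least $\theta$.
If $I$ is short enough in terms of $\theta$, then such a leaf meeting the staircase crosses $A$ nearby, at an angle at least $\theta/2$, and it crosses all the segments it meets in the same direction.
So it crosses the staircase exactly once.
Again a leaf that crosses $A$ meets the staircase, and thus $i(\mu,C)=\mu(\sigma)$ for each term $\mu$ of $\rho$.
Lemma~\ref{closed tests}, applied to the components of $C$, now gives \eqref{key}.

\smallskip\noindent\emph{Conclusion.}
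Let $u''$ be a still later crossing of $I$ in the same direction.
The second term of \eqref{key} is additive along the leaf, so
\[\nu\bigl(J(u,u')\bigr)+\nu\bigl(J(u',u'')\bigr)=\nu\bigl(J(u,u'')\bigr).\]
We can choose $u''$ arbitrarily close to $u$.
Indeed, since $\Lambda$ is minimal, any minimal set for the geodesic flow on its unit tangent vectors covers, together with its reverse, all of those vectors; so every such vector is recurrent.
As $\nu$ has no atoms, letting $u''\to u$ gives $2\nu(J(u,u'))=0$.

Let $f(s)$ be the $\nu$-measure of the part of $I$ to the left of $s$.
We have shown that $f$ takes at most two values, one for each direction, at the crossings of our leaf.
These crossings are dense in $\Lambda\cap I$, and $f$ is continuous and locally constant outside $\Lambda$.
So $f$ takes finitely many values and is constant.
Thus $\nu$ vanishes on $I$.
Every leaf of $\Lambda$ meets $I$, so $\nu=0$.
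\end{proof}

\begin{proof}[Proof of Theorem~\ref{real ntp}]
Let $\Xi$ be null, and suppose that it has terms of nonzero weight.
Discard the other terms.
By Propositions~\ref{arcs} and~\ref{irrational}, $\Xi$ consists of closed curves.
We choose a curve $c$ of $\Xi$ and a smaller orbifold $\Orb'$ around it.

Suppose first that, for some curve $c$ of $\Xi$, every component of $\S\setminus c$ contains a point of $\M$.
Join the two sides of $c$ to $\M$ by simple paths with disjoint interiors.
Thickening $c$ and these paths gives an annulus $\Orb'$ with one marked point on each boundary component.
Its only allowable closed curve is $c$.

Otherwise, each curve $c$ of $\Xi$ cuts off a subsurface $\S_c$ that contains no point of $\M$.
Choose $c$ to maximize the Euler characteristic of $\S_c\setminus\Z$.
Let $\Orb'$ be the union of $\S_c$ with a thickened path from $c$ to $\M$, so that $\Orb'$ has one boundary component with one marked point.
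Since $c$ is allowable, $\S_c$ is not a disk with at most one orbifold point, so $\Orb'$ is a marked orbifold in our sense.
Another curve $c'$ of $\Xi$ inside $\Orb'$ would have $\S_{c'}$ inside $\S_c$, with larger Euler characteristic.
So again $c$ is the only curve of $\Xi$ that can be isotoped into $\Orb'$.

In both cases, $\Orb'$ has no punctures and is bounded by arcs or boundary segments of $\Orb$.
Put the curves of $\Xi$ in minimal position with this boundary, and keep their pieces inside $\Orb'$, with the inherited masses and weights.
Drop the trivial pieces, whose shear coordinates are zero, and collect isotopic pieces.
This gives a real tangle $\Xi'$ in $\Orb'$, consisting of $w_cc$ and non-closed allowable curves.
Any triangulation $T'$ of $\Orb'$ extends to an ideal triangulation $T$ of $\Orb$, and $b_\gamma(T',\Xi')=b_\gamma(T,\Xi)=0$ for each $\gamma\in T'$.
Thus $\Xi'$ is null.
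By Proposition~\ref{arcs}, applied in $\Orb'$, its non-closed curves have weight zero.
Hence $w_c\,\b(T',c)=\mathbf 0$.
As in Lemma~\ref{closed tests}, $\b(T',c)\neq\mathbf 0$, so $w_c=0$.
This is a contradiction.
\end{proof}

\section{Positive bases and the mutation fan}\label{fan sec}
Fix $T\in\T$ and write $B=B(T)$.

\begin{proof}[Proof of Theorem~\ref{main}]
A $B$-coherent relation among the vectors $\b(T,\mu)$ is a null real tangle, so it is trivial by Theorem~\ref{real ntp}.
Given $\a\in R^n$, Proposition~\ref{span} provides a real quasi-lamination $L=\sum w_\mu\mu$ with $\b(T,L)=\a$ and positive weights in $R$.
It involves only allowable curves if $R\neq\reals$.
By Lemma~\ref{flip}, the relation $\a-\sum w_\mu\b(T,\mu)$ is preserved by every mutation map, so it is $B$-coherent by Proposition~\ref{background}\eqref{bg row}.
The last assertion is Proposition~\ref{background}\eqref{bg univ}.
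\end{proof}

For a set $K$ of pairwise compatible elementary laminations, let $C_K$ be the nonnegative span of the vectors $\b(T,\mu)$ with $\mu\in K$.

\begin{theorem}\label{fan thm}
The mutation fan $\F_B$ consists exactly of the cones $C_K$.
The vectors spanning each $C_K$ are linearly independent, so $\F_B$ is simplicial.
\end{theorem}
\begin{proof}
If two real quasi-laminations have the same shear coordinates, then their difference is null by Lemma~\ref{flip}, so they are equal.
Thus $L\mapsto\b(T,L)$ is a bijection onto $\reals^n$.
In particular, the vectors spanning $C_K$ are independent and $|K|\le n$.

For $L=\sum w_\mu\mu$ supported on $K$, we saw that $\b(T,L)-\sum w_\mu\b(T,\mu)$ is $B$-coherent.
The second equation in \eqref{coherent} says that no cancellation occurs in any coordinate of the sum, after any sequence of mutations.
By Proposition~\ref{background}\eqref{bg sign}, $C_K$ lies in a $B$-cone.

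Conversely, suppose $\b(T,L)$ and $\b(T,L')$ lie in a $B$-cone $C$, and write their sum as $\b(T,L'')$.
Mutation maps are linear on $C$, so $L+L'-L''$ is null, and $L+L'=L''$.
Hence all terms of $L$ and $L'$ are pairwise compatible.
It follows that $C$ lies in some $C_K$.

These two inclusions show that $C_K$ is a $B$-cone when $K$ is maximal, and that every $B$-cone lies in one of these.
Since $\F_B$ is a fan, it consists of these cones and their faces.
\end{proof}

Beyond the torus, a minimal lamination can carry several ergodic measures \cite{Keane}.
They are compatible with each other, so they span a cone of $\F_B$ of dimension greater than one.
This is why the basis over $\reals$ is indexed by measures rather than by their supports.

\section{Extensions}\label{ext sec}
Reading showed that the Null Tangle Property implies the Curve Separation Property, which he proved except for closed surfaces with one puncture \cite{unisurface}.
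Theorem~\ref{ntp} supplies the missing cases.

Theorem~\ref{main} also covers almost all of finite mutation type.
By \cite[Theorem~6.1]{FST1}, \cite[Theorem~5.13]{FST2} and \cite{orbifolds}, a connected exchange matrix of finite mutation type and rank at least $3$ either comes from a marked surface or orbifold, or has its diagram in one of eighteen exceptional mutation classes.
Nine of those classes are of finite or affine type, where positive bases were constructed in \cite{universal} and \cite{affine}.

\begin{cor}
Let $B$ be a connected exchange matrix of finite mutation type and rank at least $3$, whose diagram is not of type
\[E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\ X_6,\ X_7,\ G_2^{(*,+)},\ G_2^{(*,*)},\ F_4^{(*,+)}\ \text{or}\ F_4^{(*,*)}.\]
Then $B$ has a positive basis over each of $\integers$, $\rationals$ and $\reals$.
In particular, $B$ has a universal geometric cluster algebra over $\integers$.
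\end{cor}

Our arguments do not reach these nine classes.
The first three are the tubular types about which \cite{unitorus} asks, and that question remains open.

\end{document}
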